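\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Eff}{\overline{\mathrm{Eff}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Extremal cycles on moduli of K3 surfaces]{Extremal cycles of higher codimension on moduli spaces of K3 surfaces}
\author{Claude}
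\date{Autonomous unpublished manuscript}

\begin{abstract}
Barros, Flapan and Zuffetti gave a numerical criterion for a Noether--Lefschetz divisor on the moduli space $\cF_{2d}$ of quasi-polarized K3 surfaces to be extremal. We extend it to cycles of higher codimension, in a numerical range that grows like a power of $d$. In codimension $r\le 8$ this yields $\gg d^{\,r+r(r+1)/42}$ extremal rays of the pseudoeffective cone, all spanned by rigid cycles. Under further hypotheses on the Picard lattice we reach codimension $16$. The results hold on every projective compactification, and for general orthogonal modular varieties.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Far less is known about cones of effective cycles than about cones of effective divisors. One reason is that in higher codimension two effective cycles without a common component can intersect negatively. On moduli spaces of curves, extremal cycles have been found with the help of gluing and forgetful morphisms, see \cite{CC15,FL16,Mul17}.

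This paper concerns the moduli space $\cF_{2d}$ of quasi-polarized K3 surfaces $(S,H)$ with $H^2=2d$. Let $D_{h,a}\subset\cF_{2d}$ be the divisor where there is an extra class $\beta$ with $\beta^2=2h-2$ and $\beta\cdot H=a$. Barros, Flapan and Zuffetti \cite[Theorem 1.1]{BFZ25} proved that its components are extremal in the pseudoeffective cone when
\begin{equation}\label{eq:BFZ}
\Big(\frac{a^2}{4d}-(h-1)\Big)^2\cdot\frac{8d}{\gcd(a,2d)}<1.
\end{equation}
For more on divisors see \cite{BM19,BBFW24,BHK26}. In higher codimension Zuffetti \cite{Zuf22,Zuf24} studied the subcones spanned by special cycles on orthogonal modular varieties, but we know of no criterion for extremality in the full cone. Our purpose is to give one.

For a quasi-projective variety $X$ of dimension $n$, let $\Eff^r(X)$ be the closed cone in the Borel--Moore homology $H_{2n-2r}^{BM}(X,\RR)$ spanned by the subvarieties of codimension $r$. For $X=\cF_{2d}$ this group is $H^{2r}(X,\RR)$, and for $r=1$ it is $\mathrm{Pic}_\RR(X)$ by \cite{BLMM17}. A subvariety is \emph{extremal} if it spans an extremal ray. It is \emph{rigid} if it is the only effective $\RR$-cycle in its class. Distinct rigid subvarieties span distinct rays.

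Let $N$ be a primitive sublattice of the K3 lattice, of signature $(1,r)$ and containing $H$. The periods orthogonal to $N$ form an irreducible \emph{Noether--Lefschetz cycle} $Z_N\subset\cF_{2d}$ of codimension $r$. Let $m(N)$ be the least $m$ such that $N$ is generated by classes $\beta$ with
\[
\frac{(\beta\cdot H)^2}{4d}-\frac{\beta^2}{2}\le m .
\]
Write $D_M$ for the absolute value of the discriminant of a lattice $M$, and put
\[
\delta(N)=\min_{H\in N'\subset N}D_{N'}^{\,1/(22-\rk N')} .
\]
For instance, $\delta(N)=(2d)^{1/21}$ if all these sublattices $N'$ have $D_{N'}\ge 2d$.

\begin{theorem}\label{thm:K3}
There is an absolute constant $c>0$ with the following property. If $1\le r\le 8$ and
\[
m(N)\le\max\{\tfrac14,\;c\,\delta(N)\},
\]
then
\begin{enumerate}
\item $Z_N$ is rigid, and extremal in $\Eff^r(\cF_{2d})$.
\item Its closure in any projective compactification $\overline{\cF}_{2d}$ is rigid, and extremal in $\Eff^r(\overline{\cF}_{2d})$.
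\end{enumerate}
\end{theorem}

Condition \eqref{eq:BFZ} forces $m(N)\le 1/4$ for each component of $D_{h,a}$, see Remark \ref{rem:BFZ}. Thus \cite[Theorem 1.1]{BFZ25} is contained in the case $r=1$.

\begin{example}
Fix $r\le8$, and consider the K3 surfaces on which $H$ contracts an ADE configuration of $r$ curves. Here $m(N)$ is bounded and $\delta(N)\to\infty$ with $d$. So for large $d$ every component of the closure of this locus is rigid and extremal.

The minimum in the definition of $\delta(N)$ cannot be dropped. If $N=U\oplus A_1(-1)$ and $H\in U$, then $m(N)=1$ for all $d$. But $Z_N$ is the zero set of a Borcherds product \cite{Bor98} on the unigonal divisor, so it is not rigid.
\end{example}

Beyond codimension $8$ we need more hypotheses. Let $\varrho(N)$ be the minimum of $-\beta^2/2$ over the nonzero $\beta\in N$ orthogonal to $H$.

\begin{theorem}\label{thm:K3high}
Suppose that $D_N$ is squarefree. Then both conclusions of Theorem \ref{thm:K3} hold if $r\le16$ and $m(N)\le 1/4$. They also hold if $r\le 15$ and $m(N)\le c\min\{\delta(N),\varrho(N)\}$.
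\end{theorem}

Noether--Lefschetz classes of codimension $18$ and $19$ vanish in the cohomology of $\cF_{2d}$, see \cite{Pet19}. Codimension $17$ is not treated here.

\subsection{The general setting}
Let $\Lambda$ be an even lattice of signature $(2,n)$, with quadratic form $q(v)=\langle v,v\rangle/2$. Let $\cD$ be a component of its period domain, let $\Gamma=\widetilde{\mathrm O}^+(\Lambda)$ be the group of isometries preserving $\cD$ and acting trivially on $\Lambda^\vee/\Lambda$, and let $\cF_\Lambda=\cD/\Gamma$.

A primitive negative definite sublattice $K\subset\Lambda^\vee$ of rank $r$ defines a subdomain $\cD_K=K^\perp\cap\cD$. Its image is a \emph{special cycle} $Z_K\subset\cF_\Lambda$ of codimension $r$. Let $m(K)$ be the least $m$ such that $K$ is generated by vectors with $-q(v)\le m$. Put
\[
\delta(K)=\min_{K^\perp\cap\Lambda\,\subset\, L\,\subset\,\Lambda}D_L^{\,1/\rk L},
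\qquad
\varrho(K)=\min_{0\ne u\in K\cap\Lambda}\big(-q(u)\big).
\]
In large codimension we use the following irreducibility condition.
\begin{itemize}
\item[(U)] If $\iota\colon K\to\Lambda^\vee$ is an isometric embedding with $\iota(v)\equiv v \bmod\Lambda$ for all $v$, then $\iota(K)_\RR$ is a $\Gamma$-translate of $K_\RR$.
\end{itemize}

\begin{theorem}\label{thm:main}
There is a constant $c>0$, depending only on $n$, with the following property. Suppose that $K$ has rank $r\ge1$ and that one of the following holds:
\begin{enumerate}[\rm(a)]
\item $n\ge 2r+2$ and $m(K)\le c\,\delta(K)$;
\item $n\ge r+4$, condition {\rm(U)} holds, and $m(K)\le c\min\{\delta(K),\varrho(K)\}$;
\item $m(K)\le 1/4$, and either $n\ge 2r+2$, or $n\ge r+3$ and {\rm(U)} holds.
\end{enumerate}
Then
\begin{enumerate}
\item $Z_K$ is rigid, and extremal in $\Eff^r(\cF_\Lambda)$.
\item The same is true of its closure in any projective compactification of $\cF_\Lambda$.
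\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:BFZ}
The criterion of \cite[Corollary 1.4]{BFZ25}, of which \eqref{eq:BFZ} is the K3 case, reads $n\ge4$ and $m^2d_\mu<1/4$. Here $m=-q(v)$ and $d_\mu$ is the order of $v$ in $\Lambda^\vee/\Lambda$. The number $2md_\mu$ is a positive integer. If it is at least $2$, the criterion gives $m<1/4$. If it is $1$, the criterion gives $d_\mu\ge2$, so $m\le1/4$. Hence case (c) applies.
\end{remark}

\begin{remark}
We have not computed $c$, and we do not claim that the exponents in $\delta(K)$ are optimal. The proof counts all short vectors of $\Lambda$, although only those on certain quadrics matter. The statement one would like is that, for $n\ge 2r+2$, the cycle $Z_K$ is extremal as soon as its volume is small compared with that of every special cycle properly containing it. We do not prove this. For divisors, the finer tests by Eisenstein coefficients in \cite{BFZ25} are not superseded.
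\end{remark}

\subsection{Application to asymptotics of extremality}

\begin{corollary}\label{cor:count}
As $d\to\infty$, the number of extremal rays of $\Eff^r(\cF_{2d})$ spanned by rigid Noether--Lefschetz cycles is $\gg d^{\,r+r(r+1)/42}$ for $1\le r\le8$, and $\gg d^{\,r/2-1}$ for $9\le r\le16$.
\end{corollary}

\subsection{Application to faces of the cone}
In the range $m(K)\le1/4$, whole cones can be transferred from a special cycle to the ambient variety.

\begin{proposition}\label{prop:face}
Let $K$ have rank $j\ge1$ and $m(K)\le1/4$. For $j\le r\le n/2-1$, push-forward maps $\Eff^{r-j}(Z_K)$ isomorphically onto a face of $\Eff^r(\cF_\Lambda)$.
\end{proposition}

\subsection{Strategy to deduce extremality}
The authors of \cite{BFZ25}, following \cite{CC14}, show that a divisor $P$ is extremal by checking that $P^2\cdot\lambda^{n-2}<0$, where $\lambda$ is the Hodge class. This works because $P\cdot W\cdot\lambda^{n-2}\ge0$ for every other prime divisor $W$. For a cycle $Z$ of codimension $r\ge2$, the numbers $Z\cdot W\cdot\lambda^{n-2r}$ have no fixed sign. We have to bound them for all subvarieties $W$, special or not.

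We bound them by the mass of $W$ in a wide tube around $Z$. This uses volume growth in the spirit of Hwang and To \cite{HT02}. The tube overlaps itself, and the overlap at a point $z$ is controlled by the number $\Phi_t(z)$ of vectors of $\Lambda$ of Hodge norm at most $t$. The main point, Theorem \ref{thm:moment}, is that the integral of $\Phi_t^k$ over an effective cycle is determined by its homology class, up to a factor depending only on $n$. To prove this we add an exact form to a sum of powers of Kudla--Millson theta forms \cite{KM86}, so as to make it comparable to $\Phi_t^k$. The exact form is patched together from the sublattices of $\Lambda$, with weights taken from the work of Eskin, Margulis and Mozes \cite[Section 5]{EMM98}.

Case (c) is more elementary. It rests on the triviality of $\lambda+P$ along an embedded Heegner divisor $P$, which also underlies Looijenga's compactifications \cite{Loo03}.

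\section{Preliminaries}

We write $V=\Lambda\otimes\RR$ and $X=\cF_\Lambda$, and assume $p=n-r\ge3$. The letter $W$ denotes an irreducible closed subvariety of $X$ of dimension $p$. The constants in $\ll$, $\asymp$ and $O(\cdot)$ depend only on $n$, and on the exponent $s$ where one occurs. They never depend on $\Lambda$, $K$, $W$ or $t$.

\subsection{Hodge norms and the Kudla--Millson form}
Represent a point of $\cD$ by a vector $z$ with $\langle z,\bar z\rangle=1$. It gives an orthogonal splitting $V=V_+\oplus V_-$ with $V_+\otimes\CC=\CC z\oplus\CC\bar z$. Changing the sign of the form on $V_-$ gives a Euclidean product $(\cdot,\cdot)_z$. We extend it to a Hermitian product on $\bigwedge^jV_\CC$, with norm $|\cdot|_z$.

The tangent space at $z$ is $V_-\otimes\CC$. With $dd^c=\frac{i}{2\pi}\partial\bar\partial$, we identify real $(1,1)$-forms with Hermitian forms in a tangent vector $\xi$, so that $dd^cf$ is $\partial_\xi\bar\partial_\xi f$ and $df\wedge d^cf$ is $|\partial_\xi f|^2$. The K\"ahler form $\omega=-dd^c\log\langle z,\bar z\rangle$, computed with a holomorphic lift $z$, represents $\lambda$ and corresponds to $|\xi|^2$. An inequality between $2p$-forms is meant to hold on every complex tangent $p$-plane.

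For $v\in V$ put $R_v=2|\langle v,z\rangle|^2$, so that $|v|_z^2=2R_v-\langle v,v\rangle$. Where $R_v\neq0$,
\[
dd^c\log R_v=\omega,\qquad |\partial_\xi R_v|^2=2R_v|\langle v,\xi\rangle|^2 .
\]
The \emph{Kudla--Millson form} is
\[
\varphi(v)=\big(4\pi|\langle v,\xi\rangle|^2-|\xi|^2\big)e^{-\pi|v|_z^2}.
\]
It is closed, since $\varphi(0)=-\omega$ and $\varphi(v)=-d\big(e^{-\pi|v|_z^2}d^c\log R_v\big)$ where $R_v\ne0$. Its integral over a subspace $S\subset V$, for the Euclidean measure at $z$, is
\begin{equation}\label{eq:gauss}
\vartheta_S=\int_S\varphi(v)\,dv=2|\mathrm{pr}_S\,\xi|^2-|\xi|^2,
\end{equation}
where $\mathrm{pr}_S$ is the orthogonal projection to $S_\CC$ for $(\cdot,\cdot)_z$.

\subsection{Counting lattice vectors}
Let $M$ be a Euclidean lattice of rank $e\le n+2$, with successive minima $l_1\le\dots\le l_e$. Write $|S|$ for the covolume of a sublattice, with $|0|=1$. Let $b_j$ be the maximum of $|S|^{-1}$ in rank $j$, attained by $S_j$. Minkowski's second theorem and reduction theory \cite{Cas59} give
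\begin{equation}\label{eq:mink}
b_j\asymp(l_1\cdots l_j)^{-1},\qquad
\#\{u\in M:|u|\le t\}\asymp\prod_i\max(1,t/l_i)\asymp\max_j t^jb_j .
\end{equation}
We also use the inequality \cite[Lemma 5.6]{EMM98}
\begin{equation}\label{eq:submod}
|S\cap S'|\cdot|S+S'|\le|S|\cdot|S'| .
\end{equation}

\begin{lemma}\label{lem:sum}
For $0\le j\le e$, and uniformly for $f$ in a bounded set of Schwartz functions on $M_\RR$,
\[
\sum_{u\in M}f(u)=b_j\int_{S_j\otimes\RR}f+O\Big(\max_{i\ne j}b_i\Big).
\]
\end{lemma}

\begin{proof}
The sum is $O(\max_ib_i)$ by \eqref{eq:mink}. So we may assume that $b_j$ exceeds the other $b_i$ by a large factor. Then $l_j\le1<l_{j+1}$. By \eqref{eq:mink} and \eqref{eq:submod}, $S_j$ is the saturated span of vectors realizing the first $j$ minima.

The dual of $S_j$ therefore has minimum at least $1/l_j$, and by Poisson summation $S_j$ contributes $b_j(\int f+O(l_j))$. The other vectors have length at least $l_{j+1}$. Since $M$ has $O(b_jt^e)$ vectors of length at most $t$ for $t\ge1$, they contribute $O(b_j/l_{j+1})$. Finally $b_jl_j\asymp b_{j-1}$ and $b_j/l_{j+1}\asymp b_{j+1}$. For $j=0$ or $j=e$ one of the two errors is absent.
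\end{proof}

We put
\[
\Phi_t(z)=\#\{u\in\Lambda:|u|_z\le t\},\qquad
\Phi_t^K=\#\{u\in K\cap\Lambda:-\langle u,u\rangle\le t^2\}.
\]
A coset of $\Lambda$ contains at most $\Phi_{2t}(z)\ll\Phi_t(z)$ vectors with $|v|_z\le t$.

\subsection{Homological functionals}
Forms on $X$ are $\Gamma$-invariant smooth forms on $\cD$. For a function $f$ we abbreviate $\int_Wf\omega^p$ to $\int_Wf$. The volume $\vol(W)=\int_W1$ is finite. It is the $\lambda$-degree of the closure of $W$ in the Baily--Borel compactification $X^{BB}$, see \cite{Mum77}. Since the metric is complete, Stokes' theorem with cut-off functions gives
\begin{equation}\label{eq:stokes}
\int_Wd\gamma=0\qquad\text{whenever }\int_W\big(|\gamma|+|d\gamma|\big)<\infty .
\end{equation}

A function of $W$ is \emph{homological} if it comes from a linear form on $H^{BM}_{2p}(X,\RR)$. Equivalently, it is given by integrating a closed form with compact support. Such an integral is bounded by a multiple of $\vol(W)$. Hence effective cycles whose volumes tend to zero have classes tending to zero. The same holds on a projective variety, with the degree in place of the volume, because its cohomology classes are represented by forms on a neighbourhood in projective space.

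\begin{lemma}\label{lem:hom}
Let $\tau$ be a closed $2j$-form on $X$, with $j\le p-2$ and $\int_W|\tau|<\infty$ for all $W$. Then $W\mapsto\int_W\tau\wedge\omega^{p-j}$ is homological. In particular $\vol$ is homological.
\end{lemma}

\begin{proof}
By \eqref{eq:stokes} it suffices to find a bounded form $\beta$ such that $\omega^2-d\beta$ has compact support. The boundary of $X^{BB}$ has dimension at most one. So there are modular forms $f_0,f_1$ of some weight $e$ without a common zero on it. Put $g=e^{-1}\log(\|f_0\|^2+\|f_1\|^2)$, using Petersson norms. Outside a compact set $\omega+dd^cg$ is pulled back from $\mathbb P^1$, so its square vanishes.

Moreover $dg$ and $dd^cg$ are bounded outside a compact set. To see this, cover $X$ by finitely many Siegel sets. Each lies in a tube domain model where $\|f\|^2=|f|^2q(\operatorname{Im}Z)^e$. The $f_i$ are bounded on the unit neighbourhood of the Siegel set, and they extend continuously to its Satake closure \cite{BB66}. So $|f_0|+|f_1|$ is bounded below near the boundary. Cauchy's estimates on unit balls then bound the derivatives of $\log(|f_0|^2+|f_1|^2)$. Those of $\log q(\operatorname{Im}Z)$ are bounded by homogeneity.

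Now take $\beta=-d^cg\wedge(2\omega+dd^cg)$ outside a compact set, extended smoothly to $X$.
\end{proof}

\section{Short lattice vectors along subvarieties}

\begin{theorem}\label{thm:moment}
Let $k$ be an integer with $1\le k\le p-2$. Assume that $k$ is even or that $r\le p+1$. For every $t>0$ there is a homological functional $M_t$ such that
\begin{equation}\label{eq:moment}
\int_W\Phi_t^k\le M_t(W)\ll\int_W\Phi_t^k\qquad\text{for all }W.
\end{equation}
If $K$ has rank $r$ and $t^2\le\delta(K)$, then
\begin{equation}\label{eq:momentZ}
M_t(Z_K)\ll(\Phi_t^K)^k\vol(Z_K).
\end{equation}
\end{theorem}

\subsection{Convexity of Hodge norms}
Let $S\subset V$ be a subspace of dimension $j$, and let $w$ generate $\bigwedge^jS$. Put
\[
\psi=\tfrac12\log\big(|w|_z^2+p\,|\langle w,w\rangle|\big),\qquad
x=\frac{|\langle w,w\rangle|}{|w|_z^2}\in[0,1],
\]
so that $e^\psi\asymp|w|_z$. We call a complex $p$-plane $E\subset T_z\cD$ \emph{exceptional} for $S$ if
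\begin{enumerate}[(i)]
\item $S\subset V_-$ and $E\perp S$, or
\item $S\supset V_+$ and $E\subset S_\CC$.
\end{enumerate}
In case (i) we have $j\le r$ and $\vartheta_S|_E=-\omega|_E$, by \eqref{eq:gauss}. In case (ii) we have $j\ge p+2$ and $\vartheta_S|_E=\omega|_E$. In both cases $x=1$. The triples $(z,S,E)$ form a compact space modulo $\mathrm O^+(V)$. This is what ``by compactness'' refers to below.

\begin{lemma}\label{lem:levi}
The function $\psi$ is plurisubharmonic. Let $0<s<p-1$. For $\epsilon>0$ put $\beta_S=d^c\psi\wedge(dd^c\psi+\epsilon\omega)^{p-1}$, and define $\nu(S,E)$ by
\[
d\big(e^{-s\psi}\beta_S\big)\big|_E=\nu(S,E)\,e^{-s\psi}\,\omega^p|_E .
\]
If $\epsilon$ is small in terms of $n$ and $s$, then $\nu\ge0$, and $\nu(S,E)=0$ only if $E$ is exceptional for $S$ and $d\psi|_E=0$.
\end{lemma}

\begin{proof}
For a tangent vector $\xi$, define $\theta\in\mathfrak{so}(V_\CC)$ by $\theta z=\xi$, $\theta\bar z=0$ and $\theta v=-\langle v,\xi\rangle\bar z$ for $v\in V_-$. Its adjoint is $\bar\theta$, and $\theta+\bar\theta$ generates the geodesic in the direction $\xi$. Differentiating along the geodesics for $\xi$ and $i\xi$ gives, for $F=e^{2\psi}$,
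\[
\partial_\xi F=-2(\theta w,w),\qquad\partial_\xi\bar\partial_\xi F=4|\theta w|^2 .
\]
Give $z$, $V_-$, $\bar z$ the degrees $1,0,-1$, and write $w=w_1+w_0+w_{-1}$ accordingly. Put $a=|w_0|^2$ and $b=2|w_{-1}|^2$. Then $|w|^2=a+b$ and $|\langle w,w\rangle|=|a-b|$.

As $w$ is real, $(\theta w_1,w_0)$ and $(\theta w_0,w_{-1})$ have a common value $\kappa$, and $(\theta w,w)=2\kappa$. By Cauchy--Schwarz, $|\kappa|^2\le a|\theta w_1|^2$ and $2|\kappa|^2\le b|\theta w_0|^2$. Hence $3|\kappa|^2\le\max(a,b)|\theta w|^2$, that is,
\[
|\partial_\xi F|^2\le\tfrac23(1+x)|w|^2\,\partial_\xi\bar\partial_\xi F .
\]
Since $F=(1+px)|w|^2$, this means
\begin{equation}\label{eq:levi}
dd^c\psi\ge\Big(3\,\frac{1+px}{1+x}-2\Big)\,d\psi\wedge d^c\psi .
\end{equation}
The factor is at least $1$, and at least $p$ when $x\ge1/2$.

If $\xi$ lies in the kernel of $dd^c\psi$, then $\partial_\xi\psi=0$ by \eqref{eq:levi}. So $\theta w=\bar\theta w=0$, and $\theta,\bar\theta$ preserve $S_\CC$. Suppose that the kernel contains orthonormal vectors $\xi_1,\xi_2$. The operator $[\bar\theta_1,\theta_1]+[\bar\theta_2,\theta_2]$ preserves $S_\CC$. It acts on $z$ and $\bar z$ by $2$ and $-2$. On $V_-\otimes\CC$ it is a difference of two orthogonal projections, so it has norm at most $1$ there. Thus $S_\CC$ is graded. As $S$ is real, either $S\subset V_-$ or $S\supset V_+$, and so $x=1$. The kernel is orthogonal to $S$ in the first case and lies in $S_\CC$ in the second. Therefore every $p$-plane in the kernel is exceptional.

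Put $\Omega=dd^c\psi+\epsilon\omega$. On $E$ we have
\[
\nu\,\omega^p=(dd^c\psi-s\,d\psi\wedge d^c\psi)\wedge\Omega^{p-1}.
\]
If $x\ge1/2$, this is at least $(1-s/p)\,dd^c\psi\wedge\Omega^{p-1}$, which is positive unless $E$ lies in the kernel. If $x\le1/2$, the kernel has dimension at most one. By compactness $dd^c\psi|_E$ then has $p-1$ eigenvalues at least some $c_0>0$. The form $d\psi\wedge d^c\psi$ has rank at most one and is at most $\Omega$. So the trace of $dd^c\psi-s\,d\psi\wedge d^c\psi$ with respect to $\Omega|_E$ is at least $(p-1)c_0/(c_0+\epsilon)-s$. This is positive for small $\epsilon$.
\end{proof}

We fix such an $\epsilon$. By compactness $d\psi$, $\beta_S$ and $d\beta_S$ are $O(1)$, and $\nu\gg1$ where $x\le1/2$.

\subsection{Patching over sublattices}
Now let $S$ run over the primitive sublattices of $\Lambda$, including $0$, and let $w$ be a generator of $\bigwedge^jS$, where $j=\rk S$. For a small parameter $\eta>0$ put
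\[
a_S=\frac{t^j\eta^{-j^2}}{|w|_z},\qquad a=\max_Sa_S\ge1,\qquad
h_S=\big(t^j\eta^{-j^2}e^{-\psi}\big)^s\asymp a_S^s .
\]
In each argument below, the implied constants are independent of $\eta$ until $\eta$ is fixed in terms of $n$ and $s$. Once it is fixed, \eqref{eq:mink} gives $a\asymp\Phi_t$.

Let $S\ne S'$ have the same rank $j$. Then $S\cap S'$ and $S+S'$ have ranks $j-i$ and $j+i$ for some $i\ge1$. So \eqref{eq:submod} gives $a_Sa_{S'}\le\eta^{2i^2}a^2$. Hence \emph{at each point, at most one $S$ of each rank has $a_S>\eta a$}.

The function $\log a$ is Lipschitz with constant $O(1)$. Convolving it with a fixed radial bump function gives a smooth $\Gamma$-invariant function $\log\tilde a$, with $\tilde a\asymp a$ and $|d\log\tilde a|\ll1$. Fix a smooth $\chi\colon\RR\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put
\[
\chi_S=\chi\big(3\log(a_S/\tilde a)/\log\eta\big).
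\]
For small $\eta$, the function $\chi_S$ is supported in $\{a_S>\eta a\}$ and equals $1$ on $\{a_S\ge\eta^{1/4}a\}$. Also $|d\chi_S|\ll1/|\log\eta|$. So for any forms $\gamma_S$,
\begin{equation}\label{eq:patch}
d\sum_S\chi_S\gamma_S=\sum_S\chi_S\,d\gamma_S+O\Big(\frac{\sup_S|\gamma_S|}{|\log\eta|}\Big).
\end{equation}
The sums are locally finite, with at most $n+3$ nonzero terms at each point.

\begin{lemma}\label{lem:finite}
For $0<s<p-1$ and all $t$ and $W$, we have $\int_W\Phi_t^s<\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:mink} we may take $t=1$. For $B\ge1$ put $h_S^B=h_S/(1+h_S/B)\asymp\min(a_S^s,B)$. Its logarithmic derivative with respect to $\psi$ lies in $[-s,0]$. So $d(h_S^B\beta_S)\ge\nu h_S^B\omega^p\ge0$.

Where $a$ exceeds a constant depending on $n$ and $\eta$, a sublattice with $a_S=a$ has $|w|_z<1$. The integer $\langle w,w\rangle$ then vanishes, so $x=0$ and $\nu\gg1$. Let $\gamma=\sum_S\chi_Sh_S^B\beta_S$ and fix $\eta$ small. By \eqref{eq:patch} there are constants $C,C'$, independent of $B$, with
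\[
\min(a^s,B)\,\omega^p\le C\,d\gamma+C'\omega^p .
\]
Both $\gamma$ and $d\gamma$ are bounded. Integrate over $W$ using \eqref{eq:stokes}, and let $B\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:moment}}
We take $s=k$ throughout.

\begin{proof}[Proof of \eqref{eq:moment}]
For $0\le j\le n+2$ consider the closed form on $X$
\[
\Theta_j=\eta^{j^2}\sum_{u\in\Lambda}\varphi\big(\eta^{2j}u/t\big).
\]
Fix $z$, and let $S_j$ maximize $a_S(z)$ in rank $j$. If $S$ has rank $i$, then $\eta^{j^2}$ divided by the covolume of $\eta^{2j}S/t$ equals $\eta^{(i-j)^2}a_S$. So Lemma \ref{lem:sum} gives
\begin{equation}\label{eq:Theta}
\Theta_j=a_{S_j}\vartheta_{S_j}+O(\eta a).
\end{equation}

Put $\sigma_j=-1$ for $j\le p+1$ and $\sigma_j=1$ for $j\ge p+2$. By the hypothesis on $k$ and $r$, we have $(\sigma_j\vartheta_S)^k=\omega^k$ on every plane that is exceptional for a subspace $S$ of dimension $j$. By Lemma \ref{lem:levi} and compactness there is a constant $C_0$ such that
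\begin{equation}\label{eq:local}
(\sigma_ja_S\vartheta_S)^k\wedge\omega^{p-k}+C_0\,d(h_S\beta_S)\ge\tfrac12a_S^k\,\omega^p
\end{equation}
for all $S$. Set
\[
\Psi=\sum_j(\sigma_j\Theta_j)^k,\qquad\gamma=\sum_S\chi_Sh_S\beta_S .
\]
At $z$ only the $S_j$ contribute to $\gamma$, and $(1-\chi_S)h_S\ll\eta^{1/4}a^k$. So \eqref{eq:patch}, \eqref{eq:Theta} and \eqref{eq:local} give
\[
\Psi\wedge\omega^{p-k}+C_0\,d\gamma\ge\Big(\tfrac12-O\big(1/|\log\eta|\big)\Big)a^k\omega^p .
\]
Fix $\eta$ so that the bracket is at least $1/4$. The forms $\Psi$, $\gamma$ and $d\gamma$ are $O(a^k)$, hence integrable on $W$ by Lemma \ref{lem:finite}. By \eqref{eq:stokes},
\[
\int_W\Psi\wedge\omega^{p-k}\asymp\int_W\Phi_t^k .
\]
The left side is homological by Lemma \ref{lem:hom}. We take $M_t$ to be a constant multiple of it.
\end{proof}

\begin{proof}[Proof of \eqref{eq:momentZ}]
Let $G\cong\mathrm{SO}^+(2,p)$ be the identity component of the group fixing $K$ pointwise. We work on its symmetric space $\cD_K$, which has dimension $p$. Call $S$ \emph{stable} if $G$ preserves $S_\RR$. This means $S\subset K$ or $S\supset K^\perp\cap\Lambda$. For such $S$ we have $|w|_z=D_S^{1/2}$ on $\cD_K$. In the second case $t^{\rk S}\le D_S^{1/2}$, because $t^2\le\delta(K)$. So, once $\eta$ is fixed, \eqref{eq:mink} gives
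\[
a_0:=\max_{S\text{ stable}}a_S\ll\Phi_t^K .
\]

Suppose that $S$ is not stable. Let $w'\ne0$ be the component of $w$ in the sum of the nontrivial irreducible $G$-submodules of $\bigwedge^jV$. Along the geodesic of $\cD_K$ generated by a symmetric operator $Y$, the second derivative of $\log|w'|_z$ is
\[
2\big(|Yw'|^2|w'|^2-(Yw',w')^2\big)/|w'|^4\ge0 .
\]
These operators $Y$ generate the Lie algebra of $G$. If the second derivative vanished for all of them, the semisimple group $G$ would preserve $\RR w'$, and so would fix $w'$. Hence the Laplacian of $\log|w'|_z$ is positive. All pairs $(K_\RR,z)$ are conjugate under $\mathrm O^+(V)$, and $w'/|w'|$ lies in a sphere. So $\beta'_S=d^c\log|w'|_z\wedge\omega^{p-1}$ satisfies $|\beta_S'|\ll1$ and $d\beta'_S\asymp\omega^p$ on $\cD_K$.

It follows that $d(h_S\beta_S')\gg h_S\omega^p$ wherever the restriction of $d\psi$ to $\cD_K$ is small. Elsewhere $\nu\gg1$, by Lemma \ref{lem:levi} and compactness. So for a large constant $C_1$, the form $\gamma_S=h_S(\beta'_S+C_1\beta_S)$ satisfies
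\[
|\gamma_S|\ll a_S^k,\qquad d\gamma_S\asymp a_S^k\,\omega^p\qquad\text{on }\cD_K .
\]

Let $\gamma$ be the sum of $\chi_S\gamma_S$ over the $S$ that are not stable. It is invariant under the stabilizer $\Gamma_K$ of $K$ in $\Gamma$. Fix $\eta$ small. By \eqref{eq:patch} we have $d\gamma\gg a^k\omega^p$ where $a>a_0$, and $|d\gamma|\ll a_0^k$ elsewhere. Stokes' theorem applies on $\cD_K/\Gamma_K$ by Lemma \ref{lem:finite}. It gives $\int_{Z_K}a^k\ll a_0^k\vol(Z_K)$. Now use \eqref{eq:moment}.
\end{proof}

\section{Extremal rays of $\Eff^r(\cF_\Lambda)$}

The next lemma takes the place of the criterion by moving curves in \cite[Lemma 4.1]{CC14}.

\begin{lemma}\label{lem:crit}
Let $Z=Z_1,\dots,Z_h$ be $p$-dimensional subvarieties of $X$ with linearly independent classes. Suppose that a homological functional $\ell$ vanishes on the $Z_i$, and satisfies $\ell(W)\ge\vol(W)$ for all other $W$. Then conclusions {\rm(1)} and {\rm(2)} of Theorem \ref{thm:main} hold for $Z$.

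In particular they hold if some homological $\ell'$ satisfies $\ell'(Z)<0\le\ell'(W)$ for all $W\ne Z$.
\end{lemma}

\begin{proof}
Let $X'$ be $X$ or a projective compactification of it, and let $Z'$ be the closure of $Z$ in $X'$. Let $T_i$ be effective $\RR$-cycles on $X'$ with $[T_i]\to[Z']$. Write $T_i=c_iZ'+T_i'$, where $Z'$ does not occur in $T'_i$.

Restrict to $X$. Since $\ell(T_i|_X)\to0$, the components other than $Z_1,\dots,Z_h$ have total volume tending to zero, and hence total class tending to zero. By linear independence, $c_i\to1$. Thus $[T_i']\to0$ on $X'$. So the volume of $T'_i$ tends to zero if $X'=X$, and its degree tends to zero if $X'$ is projective. Consequently any cycles $0\le T_i''\le T_i'$ have classes tending to zero.

A constant sequence $T_i$ gives rigidity. If $[Z']$ is the sum of two pseudoeffective classes, let $T_i$ be the sum of effective approximations to them. We find that both classes are multiples of $[Z']$.

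For the last statement take $h=1$ and $\ell=\vol-\frac{\vol(Z)}{\ell'(Z)}\,\ell'$.
\end{proof}

\subsection{Extremality via tubes around special cycles}
Let $S\subset V$ be a rational negative definite subspace of dimension $j$. Choose an orthogonal basis with $\langle v_i,v_i\rangle=-1$, and put
\[
w=v_1\wedge\dots\wedge v_j,\qquad\Delta_S=|w|_z,\qquad R_S=\sum_iR_{v_i}.
\]
The Gram matrix of the $v_i$ for $(\cdot,\cdot)_z$ is $1+2Q$, where $Q\ge0$ has trace $R_S$ and rank at most $2$. Hence
\[
1+2R_S\le\Delta_S^2\le(1+R_S)^2 .
\]
For the same reason, passing from $-\langle\cdot,\cdot\rangle$ to $(\cdot,\cdot)_z$ multiplies all lengths and covolumes in $S$ by at most $\Delta_S$.

Let $n_A(z)$ be the number of subspaces $S'\in\Gamma S$ with $\Delta_{S'}(z)\le A$. In particular $n_1(z)$ counts those orthogonal to $z$.

\begin{lemma}\label{lem:tube}
Let $1\le j\le p-2$. There is a homological functional $I_S$ such that, for $0<s<p-1$, $A\ge6$ and all $W$,
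\[
\Big|I_S(W)-\int_Wn_1\Big|\ll A^{-s}\int_Wn_A .
\]
\end{lemma}

\begin{proof}
A translate of $S$ is determined by the image of a basis of $S\cap\Lambda$. So $n_A\le\Phi_t^j$ for some $t$, and $n_A$ is integrable on $W$ by Lemma \ref{lem:finite}. This justifies the uses of \eqref{eq:stokes} and Lemma \ref{lem:hom} below. Put
\[
\mu_0=\int_W\#\{S':0<R_{S'}\le1\},\qquad\mu_1=\int_W\#\{S':1\le R_{S'}\le2\}.
\]

The form $d\big(\chi(2jR_{v_i})\,d^c\log R_{v_i}\big)$ extends to a smooth closed form on $\cD$, equal to $\omega$ near $\{R_{v_i}=0\}$. Let $\tau_S$ be the product of these $j$ forms, averaged over all choices of the basis. Then $\tau_S$ is closed, is $O(1)$, is supported in $\{R_S\le1\}$, and equals $\omega^j$ near $\{R_S=0\}$. The functional
\[
I_S(W)=\int_W\sum_{S'\in\Gamma S}\tau_{S'}\wedge\omega^{p-j}
\]
is homological, and $|I_S(W)-\int_Wn_1|\ll\mu_0$.

Next, $R_S\langle z,\bar z\rangle$ is a sum of squared moduli of holomorphic functions of a lift $z$. So $dd^c\log R_S\ge\omega$, and for $y>0$
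\[
dd^c\log(R_S+y)\ge\frac{R_S}{R_S+y}\,\omega .
\]
Apply \eqref{eq:stokes} to $\sum_{S'}\chi(R_{S'})\,d^c\log(R_{S'}+y)\wedge\omega^{p-1}$ and let $y\to0$. This gives $\mu_0\ll\mu_1$.

Finally apply \eqref{eq:stokes} to $\sum_{S'}\chi(2\Delta_{S'}/A)\,e^{-s\psi}\beta_{S'}$, where $\psi$ is formed with the unit generator $w$ of $S'$. By Lemma \ref{lem:levi}, the differential of each term is a nonnegative form plus an error $O(A^{-s})$ supported in $\{\Delta_{S'}\le A\}$. On $\{1\le R_{S'}\le2\}$ we have $\Delta_{S'}\le3$ and $x=\Delta_{S'}^{-2}\le1/3$. So the nonnegative form is $\gg\omega^p$ there. Hence $\mu_1\ll A^{-s}\int_Wn_A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in case {\rm(a)}]
Take $S=K_\RR$ and $Z=Z_K$. Let $A\ge6$ be a large constant depending on $n$, and put $t=A\sqrt{2m(K)}$. For $c\le1/(2A^2)$ we have $t^2\le\delta(K)$. We claim that
\begin{equation}\label{eq:sheets}
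n_A\ll A^r\big(\Phi_t/\Phi_t^K\big)^r,
\end{equation}
with a constant independent of $A$.

Choose linearly independent $v_1,\dots,v_r\in K$ with $-q(v_i)\le m(K)$. Let $g\in\Gamma$ satisfy $\Delta_{gS}(z)\le A$. Then $gv_i\in v_i+\Lambda$ and $|gv_i|_z\le t$. By \eqref{eq:mink}, the set of $u\in g(K\cap\Lambda)$ with $|u|_z\le t$ has $\gg\Phi_t^K/A$ elements.

Replace the vectors $gv_i$, one after another, by $gv_i+u_i$ with $u_i$ in this set. At each step the determinant is an affine function of $u_i$ that is nonzero at $0$. It cannot vanish at both $u_i$ and $-u_i$. So $gS$ has $\gg(\Phi_t^K/A)^r$ bases that lie in $\prod_i(v_i+\Lambda)$ and consist of vectors of norm at most $2t$. In all there are $\ll\Phi_t(z)^r$ such tuples. This proves \eqref{eq:sheets}.

We have $r\le p-2$. Apply Theorem \ref{thm:moment} with $k=r$, and Lemma \ref{lem:tube} with $s=r+1/2$. For a constant $C$ independent of $A$, we get
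\[
\Big|I_S(W)-\int_Wn_1\Big|\le\varepsilon(W):=CA^{-1/2}\,\frac{M_t(W)}{(\Phi^K_t)^r}.
\]
The integral $\int_Wn_1$ equals $\vol(Z)$ for $W=Z$ and vanishes otherwise. So the homological functional $\ell'=\varepsilon-I_S$ is nonnegative on every $W\ne Z$. By \eqref{eq:momentZ},
\[
\ell'(Z)\le2\varepsilon(Z)-\vol(Z)=\big(O(A^{-1/2})-1\big)\vol(Z).
\]
This is negative for large $A$, and Lemma \ref{lem:crit} applies.
\end{proof}

\subsection{Extremality via Heegner divisors}
When $r>p-2$, Lemma \ref{lem:tube} does not apply to $K$. We apply it to finitely many lines in $K$ instead.

\begin{proof}[Proof of Theorem \ref{thm:main} in case {\rm(b)}]
By reduction theory $K$ has a basis with $-q(v_i)\ll m(K)$. Let $\mathcal V$ consist of the $v_i$ and the $v_i+v_j$ with $i<j$. Let $t_1$ be three times the largest length of a vector in $\mathcal V$. Put $t=At_1$, with $A$ a large constant. If $c$ is small in terms of $A$, then $t^2\le\delta(K)$ and $\Phi_t^K=1$. Theorem \ref{thm:moment} with $k=2$ gives a homological $M_t$ with
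\[
\int_W\Phi_t\le M_t(W),\qquad M_t(Z_K)\ll\vol(Z_K).
\]

For $v\in\mathcal V$, let $n_A^v$ and $I_v$ be the objects attached to the line $\RR v$. Since $\Gamma v\subset v+\Lambda$, we have $n_1^v\le\Phi_{t_1}$ and $n_A^v\le\Phi_t$. Lemma \ref{lem:tube} with $s=1$ gives
\begin{equation}\label{eq:Iv}
\Big|I_v(W)-\int_Wn_1^v\Big|\ll A^{-1}M_t(W).
\end{equation}
On $Z_K$ we have $\sum_vn^v_1\ge|\mathcal V|$. We claim that away from $Z_K$
\begin{equation}\label{eq:off}
\sum_{v\in\mathcal V}n_1^v\le|\mathcal V|-1+O\big(A^{-1}\Phi_t\big).
\end{equation}

If $\Phi_{t_1}(z)>1$, then $\Phi_t(z)\gg A\,\Phi_{t_1}(z)$ by \eqref{eq:mink}, and \eqref{eq:off} follows. If $\Phi_{t_1}(z)=1$, then each $n_1^v(z)$ is at most $1$. Suppose that all of them equal $1$, and choose $v'\in\Gamma v$ orthogonal to $z$ for each $v$. The vector $(v_i+v_j)'-v_i'-v_j'$ lies in $\Lambda$ and has norm at most $t_1$, so it is zero. Hence the $v_i'$ have the same Gram matrix as the $v_i$. By (U), the point $z$ lies over $Z_K$. This proves \eqref{eq:off}.

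By \eqref{eq:Iv} and \eqref{eq:off} there is a constant $C$, independent of $A$, such that
\[
\ell'=(|\mathcal V|-1)\vol+CA^{-1}M_t-\sum_{v\in\mathcal V}I_v
\]
is nonnegative on every $W\neq Z_K$. Moreover $\ell'(Z_K)\le(O(A^{-1})-1)\vol(Z_K)<0$. Lemma \ref{lem:crit} applies.
\end{proof}

\subsection{Extremality via embedded divisors}

\begin{proof}[Proof of Proposition \ref{prop:face}, and of Theorem \ref{thm:main} in case {\rm(c)}]
Let $K$ have rank $j\le r$. Choose nonzero generators $v_1,\dots,v_e$, pairwise distinct up to sign, with $-q(v_i)\le1/4$.

Let $v',v''\in\Gamma v_i$ be orthogonal to the same point $z$. Then $v'-v''\in\Lambda$ and $-q(v'-v'')\le1$, with equality only if $v''=-v'$. As $\Lambda$ is even, $v''=\pm v'$. So the hyperplanes $v'^\perp\cap\cD$ with $v'\in\Gamma v_i$ are pairwise equal or disjoint. Let $P_i$ be the $\QQ$-divisor on $X$ whose pullback to $\cD$ is their reduced sum. The equation $\langle v',z\rangle$ identifies the normal bundle of each hyperplane with $\lambda^{-1}$. So $\lambda+P_i$ is $\QQ$-linearly trivial on $P_i$.

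The boundary of $X^{BB}$ has dimension at most one and $p\ge3$. So $\lambda^{p-1}$ lies in $H^{2p-2}(X^{BB})=H_c^{2p-2}(X)$, and
\[
\ell(W)=\sum_i(\lambda+P_i)\cdot\lambda^{p-1}\cdot W
\]
is homological. The $i$th term vanishes if $W\subset P_i$, and is at least $\vol(W)$ otherwise. Put $Y=\bigcap_iP_i$. Then $\ell(W)=0$ for $W\subset Y$, and $\ell(W)\ge\vol(W)$ for all other $W$.

We now describe $Y$. Let $v_i'\in\Gamma v_i$, for $1\le i\le e$, all be orthogonal to $z$. For $i\ne k$, the numbers $\langle v_i',v_k'\rangle$ and $\langle v_i,v_k\rangle$ are congruent modulo $\ZZ$. By Cauchy--Schwarz, the first has absolute value at most $1/2$ and the second less than $1/2$. So they are equal. Thus $v_i\mapsto v_i'$ defines an isometric embedding of $K$ that is the identity modulo $\Lambda$. It follows that the preimage of $Y$ in $\cD$ is a disjoint union of subdomains of codimension $j$. Therefore $Y$ is a disjoint union of special cycles $Y_1=Z_K,\dots,Y_h$. If (U) holds then $h=1$, and for $j=r$ Lemma \ref{lem:crit} applies.

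Assume now that $n\ge2r+2$. We claim that the push-forward $H^{2r-2j}(Y)\to H^{2r}(X)$ is injective. We may check this on a neat Galois cover, where $Y$ is smooth with normal bundle $(\lambda^{-1})^{\oplus j}$. Push-forward followed by restriction is then multiplication by $(-\lambda)^j$. Two general hyperplane sections cut out a smooth projective $Y'\subset Y$ of dimension $n-j-2$. By the Lefschetz theorem for quasi-projective varieties \cite[II.1.2]{GM88}, the map $H^i(Y)\to H^i(Y')$ is injective for $i\le\dim Y'$. By the hard Lefschetz theorem, $\lambda^j$ is injective on $H^i(Y')$ for $i+j\le\dim Y'$. Both apply to $i=2r-2j$, which proves the claim.

For $j=r$ the classes $[Y_i]$ are therefore independent, and Lemma \ref{lem:crit} completes case (c). For general $j$, consider a class in the face $\{\ell=0\}$ of $\Eff^r(X)$. In effective cycles approximating it, the components outside $Y$ have volume tending to zero. So the class is a limit of effective cycles on $Y$. By injectivity, the face is the direct sum of the cones $\Eff^{r-j}(Y_i)$. These contain no lines, because $\vol$ is positive on their nonzero elements. Hence each summand is a face.
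\end{proof}

\section{Noether--Lefschetz cycles}

Let $\Lambda_{K3}=U^{\oplus3}\oplus E_8(-1)^{\oplus2}$ and $\Lambda=H^\perp$, so that $\cF_\Lambda=\cF_{2d}$ and $n=19$. Orthogonal projection identifies $\Lambda_{K3}/\ZZ H$ with $\Lambda^\vee$. It takes $N$ to a primitive sublattice $K$ with $Z_K=Z_N$ and $D_N=2d\,D_K$. Clearly $m(K)=m(N)$ and $\varrho(K)=\varrho(N)$. A primitive sublattice of $\Lambda_{K3}$ and its orthogonal complement have the same discriminant up to sign, so $\delta(K)=\delta(N)$.

We use three results of Nikulin \cite[1.12.4, 1.14.4, 1.13.5]{Nik79}. Let $N$ be an even lattice of signature $(1,r)$.
\begin{itemize}
\item If $r\le10$, then $N$ embeds primitively in $\Lambda_{K3}$.
\item If $r\le16$ and the discriminant group of $N$ is cyclic, then any two primitive embeddings differ by an isometry of $\Lambda_{K3}$.
\item An indefinite even lattice of rank at least $4$ with cyclic discriminant group splits off a copy of $U$.
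\end{itemize}

\begin{proof}[Proof of Theorems \ref{thm:K3} and \ref{thm:K3high}]
By Theorem \ref{thm:main}, it remains to prove (U) when $D_N$ is squarefree and $r\le16$. An embedding $\iota$ as in (U) lifts to an isometric embedding $N\to\Lambda_{K3}$ fixing $H$. Explicitly, a class $\beta$ with projection $v$ goes to $\beta+\iota(v)-v$. This embedding is primitive because $D_N$ is squarefree. So it extends to an isometry $g$ of $\Lambda_{K3}$.

As $g$ fixes $H$, it acts trivially on $\Lambda^\vee/\Lambda$. If $g$ does not preserve $\cD$, we precompose it with the reflection in a vector of square $2$ in a summand $U$ of $N^\perp$. Then $g\in\Gamma$ and $gK=\iota(K)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
First let $r\le8$, and put $M=c(2d)^{1/21}$, with $d$ large. For each $a\in\{0,\dots,2d-1\}^r$ there are $\gg M^{r(r+1)/2}$ even symmetric integral matrices $B$ such that $aa^{\mathsf T}/2d-B$ has all its eigenvalues in $[M,2M]$. The lattice $N$ with Gram matrix
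\[
\begin{pmatrix}2d&a^{\mathsf T}\\a&B\end{pmatrix}
\]
has signature $(1,r)$. It embeds primitively in $\Lambda_{K3}$, and we may take its first basis vector to be $H$.

The Gram matrix of $K$ is $B-aa^{\mathsf T}/2d$. So $m(N)\le M$, and $D_{N'}\ge2d$ whenever $H\in N'\subset N$. Hence Theorem \ref{thm:K3} applies. The cycle $Z_N$ determines the pair $(N,H)$ up to isometry. That pair arises from boundedly many $(a,B)$, since $K$ has boundedly many vectors with $-q(v)\le M$. We obtain $\gg d^rM^{r(r+1)/2}$ rays.

Now let $9\le r\le16$. The root lattices
\[
0,\quad A_1,\quad A_2,\quad A_1\oplus A_2,\quad A_4,\quad A_5,\quad E_6,\quad E_7
\]
have squarefree discriminants and are primitive in $E_8$. Let $R$ be the one of rank $r-9$. Put $N_0=(E_8\oplus R)(-1)$ and $N=U\oplus N_0\subset\Lambda_{K3}$, with $q(x,y,w)=xy+q(w)$.

Choose $w_0\in N_0\otimes\RR$ so that $h=(1,1-q(w_0),w_0)$ is orthogonal to no nonzero vector of $N$. By Kronecker's theorem, $N$ projects isomorphically onto a dense subgroup of $h^\perp$. So $N$ is generated by finitely many vectors whose projections satisfy $-q<1/4$. Hence $m(N)\le1/4$ for every polarization $H\in N$ whose direction is close enough to that of $h$.

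Let $x$ be a prime with $x\sim\sqrt d$. By the evaluation of Gauss sums, the congruence $q(w)\equiv d$ has $\sim x^{r-2}$ solutions in $N_0/xN_0$, and each nontrivial character sums to $O(x^{(r-1)/2})$ over them. By Weyl's criterion the points $w/x$ equidistribute modulo $N_0$. So there are $\gg x^{r-2}$ vectors
\[
H=\big(x,\,(d-q(w))/x,\,w\big)\in N
\]
with $H/x$ in a fixed small neighbourhood of $h$. They have square $2d$, and they are primitive because $w\notin xN_0$. Theorem \ref{thm:K3high} applies to each of them. The group $\mathrm O(N)$ acts properly discontinuously on $\{q=1\}$, so boundedly many of them give the same cycle. We obtain $\gg d^{\,r/2-1}$ rays.
\end{proof}

\end{document}
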